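\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\def\Proof{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\R{\mathbb R}
\def\X{\mathcal X}
\def\VV{\mathcal V}
\def\OO{\mathcal O}
\def\e{\varepsilon}

\title{Layered solutions of NLS equations with prescribed energy:\\ the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We look for positive solutions of $-\Delta u+u=f(u)$ on $\R^N\times\R$ which decay in the first $N$ variables, are periodic in the last one, and have prescribed Hamiltonian energy $-b$. Let $c$ be the ground state level in $\R^N$. Alessio and Montecchiari found such a solution for every $b\in(0,c)$ when $f$ is superlinear, satisfies a convexity condition and has growth exponent $p<1+4/N$. We obtain the same conclusion under conditions of Berestycki--Lions type alone, and also at the critical Sobolev exponent $p=(N+3)/(N-1)$. For every larger power the conclusion is false, because the energy of the solutions stays away from zero. When $N=1$ we also show, for general $f$, that no other energy is attained by a solution of this type.}

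\section{Introduction}

This paper is concerned with positive entire solutions of
$$
-\Delta u+u=f(u),\qquad (x,y)\in\R^N\times\R,\quad N\ge1,\eqno(E)
$$
which decay in $x$ but not in $y$. The model is $f(u)=u^p$, for which (E) describes the standing waves of the focusing nonlinear Schr\"odinger equation.

Solutions which decay in all directions are well understood. After the work of W.~A.~Strauss \cite{S}, least energy solutions were constructed under almost necessary conditions on $f$ in \cite{BL} and \cite{BGK}. Their mountain pass characterization is due to L.~Jeanjean and K.~Tanaka \cite{JT}.

Solutions which are periodic in $y$ were discovered by N.~Dancer \cite{D}, as a branch bifurcating from a nondegenerate ground state of $\R^N$. The branch is further studied in \cite{AB}, and its elements are the ends of the solutions built in \cite{Ma} and \cite{DKPW}. Symmetry results for solutions decaying in $x$ are proved in \cite{GMX} and \cite{FMR}.

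It is natural to regard $y$ as a time. Put $g(t)=f(t)-t$, $G(t)=\int_0^tg$, and
$$
V(u)=\int_{\R^N}\tfrac12|\nabla u|^2-G(u)\,dx .
$$
Then (E) reads $\partial_y^2v=V'(v)$, and the {\sl energy}
$$
E_v=\tfrac12\|\partial_yv(\cdot,y)\|^2_{L^2(\R^N)}-V(v(\cdot,y))
$$
does not depend on $y$ (see \cite{G}). Here we reserve the name {\sl layered solution} for a bounded solution $v\in C^2(\R^{N+1})$ of (E) such that
\begin{description}
\item{i)} $v>0$ on $\R^{N+1}$,
\item{ii)} $v(x,y)=v(|x|,y)\to0$ as $|x|\to\infty$, uniformly in $y$,
\item{iii)} $\partial_rv<0$ for $r=|x|>0$.
\end{description}
We call it a {\sl brake orbit} if, in addition,
\begin{description}
\item{iv)} for some $T>0$, $v$ is even about $y=0$ and $y=T$ (hence $2T$-periodic), and $\partial_yv>0$ on $\R^N\times(0,T)$.
\end{description}

F.~Alessio and P.~Montecchiari \cite{AM} proved that there is a brake orbit of energy $-b$ for every $b$ between $0$ and the mountain pass level of $V$. They assume that $f\in C^1$ satisfies the Ambrosetti--Rabinowitz condition, that $f(t)t<f'(t)t^2$, and that $|f(t)|\le C(1+|t|^p)$ with $p<1+4/N$. They expected the last restriction to be technical.

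Two recent works are close to our subject. For $N=1$ and $f(u)=u^3$, J.~Wei and W.~Yang \cite{WY} classified all the positive solutions decaying in $x$; in particular they showed that the energy determines the solution up to translations. For powers up to the critical one, Y.~Luo \cite{L1,L2} constructed periodic solutions by prescribing the period together with the frequency or the mass. In those problems $E_v$ is not prescribed.\medskip

We now state our assumptions. For $N\ge2$ let $p_*=\frac{N+3}{N-1}$, the critical Sobolev exponent of $\R^{N+1}$.
\begin{description}
\item[$(f1)$] $f$ is locally Lipschitz on $[0,\infty)$, $f(0)=0$ and $\limsup_{t\to0^+}f(t)/t<1$.
\item[$(f2)$] If $N\ge2$, $\limsup_{t\to\infty}f(t)/t^{p_*}\le0$. If $N=1$, $\limsup_{t\to\infty}f(t)e^{-\alpha t^2}\le0$ for all $\alpha>0$.
\item[$(f3)$] $G(\xi)>0$ for some $\xi>0$. If $N=1$, also $g(\xi_0)>0$, where $\xi_0$ is the first positive zero of $G$.
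\end{description}
These are the conditions of Berestycki--Lions type for ground states in $\R^N$ and $\R^{N+1}$. We also allow critical growth, replacing $(f2)$ by
\begin{description}
\item[$(f2')$] $N\ge2$, $f(t)/t^{p_*}\to K\in(0,\infty)$ and $\liminf_{t\to\infty}\,(f(t)-Kt^{p_*})\,t^{-\frac{N+1}{N-1}}\ge0$.
\end{description}

Let $\X$ be the cone of nonnegative, radial, nonincreasing functions of $H^1(\R^N)$. On $\X$ the functional $V$ takes values in $(-\infty,+\infty]$, and so does the Pohozaev functional $P(u)=NV(u)-\|\nabla u\|_2^2$. We set
\begin{align*}
c&=\tfrac1N\inf\{\|\nabla u\|_2^2\,|\,u\in\X\setminus\{0\},\ P(u)\le0\},&\OO&=\{0\}\cup\{u\in\X\,|\,P(u)>0\}&&(N\ge2),\\
c&=2\int_0^{\xi_0}\sqrt{-2G(t)}\,dt,&\OO&=\{u\in\X\,|\,u(0)<\xi_0\}&&(N=1),
\end{align*}
and
$$
\VV^b_-=\{u\in\OO\,|\,V(u)\le b\},\qquad \VV^b_+=\{u\in\X\setminus\OO\,|\,V(u)\le b\}.
$$
The number $c$ is the usual ground state level of $V$. The hypotheses of \cite{AM} imply $(f1)$--$(f3)$. Under them $c$ is the mountain pass level \cite{JT}, and $\VV^b_\pm$ are the two components of $\{V\le b\}\cap\X$ used in \cite{AM}.

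\begin{Theorem}\label{T:main}
Assume $(f1)$, $(f3)$, and either $(f2)$ or $(f2')$. Then for every $b\in(0,c)$ equation (E) has a brake orbit $v_b$ with $E_{v_b}=-b$. If $T_b$ is its half period, then $v_b(\cdot,0)\in\VV^b_-$, $v_b(\cdot,T_b)\in\VV^b_+$, and $V(v_b(\cdot,y))>b$ for $0<y<T_b$.
\end{Theorem}

The theorem covers all the powers $1<p\le p_*$ (all $p>1$ if $N=1$), for instance the cubic equation in $\R^3$ and in $\R^4$. It also covers the cubic--quintic nonlinearity $at^3-t^5$ for $a>4/\sqrt3$, and the saturable one $at^3/(1+t^2)$ for $a>1$. No uniqueness or nondegeneracy of the ground state is needed. The value $b=0$, also considered in \cite{AM}, corresponds to the ground state of $\R^{N+1}$, which for subcritical $f$ is given by \cite{BL,BGK}.

The growth restriction cannot be relaxed.

\begin{Theorem}\label{T:power}
Let $N\ge2$ and $f(t)=t^p$.
\begin{description}
\item{a)} If $p=p_*$, every layered solution satisfies $E_v<0$.
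\item{b)} If $p>p_*$, there is $b_*=b_*(N,p)>0$ such that every layered solution satisfies $E_v\le-b_*$.
\end{description}
\end{Theorem}

So, for pure powers, all the energies $-b$ with $0<b<c$ are attained if and only if $p\le p_*$. The energy $0$ is attained if and only if $p<p_*$. Note that no periodicity or monotonicity in $y$ is assumed in Theorem \ref{T:power}. Our last result concerns the interval of energies.

\begin{Theorem}\label{T:range}
Assume $(f1)$ and $(f3)$. Every brake orbit satisfies $E_v<0$ and, if $N=1$, also $E_v>-c$. Hence, if $N=1$ and $(f1)$--$(f3)$ hold, a brake orbit of energy $-b$ exists if and only if $0<b<c$.
\end{Theorem}

For $f(t)=t^3$ the bound $E_v>-c$ is contained in \cite{WY}. For $N\ge2$ it fails for some $f$ (Remark \ref{R:example}), and we do not know whether it holds for pure powers. We prove nothing about uniqueness. For subcritical powers, existence can also be approached through Dancer's global branch, along which the energy is continuous. We therefore regard general nonlinearities, the critical exponent and the two converse statements as the main contributions.\medskip

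The proof of Theorem \ref{T:main} starts from the idea of \cite{AM} (see also \cite{AMZ}): a brake orbit minimizes a renormalized action among the paths from $\VV^b_-$ to $\VV^b_+$. The bound $p<1+4/N$ was needed there to keep these sets at positive $L^2$ distance. We minimize only for globally Lipschitz nonlinearities $g_k\le g$, for which the potential is convex up to a multiple of the squared $L^2$ norm. The estimates which are uniform in $k$ are then proved for {\sl solutions}, rather than for minimizing sequences. They rest on a Pohozaev identity and on the monotonicity in $y$. In the critical case we use a threshold argument in the spirit of \cite{BN}; compare \cite{L2}, where the strict inequality also comes from discarding the tail of a bubble outside a slab.

Section 2 studies $V$ and its approximations. Section 3 proves Theorem \ref{T:main}, and Section 4 proves Theorems \ref{T:power} and \ref{T:range}.

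\begin{Remark}\label{R:cons}{\rm
By $(f1)$ there are $\mu,\delta>0$ such that $g(t)\le-\mu t$ on $[0,\delta]$. Let $N\ge2$ and $q=p_*+1=\frac{2(N+1)}{N-1}$. Either of $(f2)$, $(f2')$ gives
\begin{equation}\label{eq:growth}
g(t)\le-\mu t+Ct^{p_*},\qquad G(t)\le-\tfrac\mu2t^2+Ct^q\qquad(t\ge0).
\end{equation}
The exponent $q$ is subcritical for $H^1(\R^N)$. If $N\ge3$, the second inequality also holds with $\frac{2N}{N-2}$ in place of $q$. Under $(f2)$ we put $K=0$.}
\end{Remark}

We write $\|\cdot\|_s$ for the norm of $L^s(\R^N)$, $S_I=\R^N\times I$, and $v(y)=v(\cdot,y)$. We often use that a radial nonincreasing function satisfies $u(x)\le C\|u\|_2|x|^{-N/2}$, and that
\begin{equation}\label{eq:cont}
\|v(y_2)-v(y_1)\|_2^2\le(y_2-y_1)\int_{y_1}^{y_2}\|\partial_yv\|_2^2\,dy .
\end{equation}

\section{The potential functional}

In Sections 2 and 3 the hypotheses of Theorem \ref{T:main} hold and $b\in(0,c)$ is fixed.

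\subsection{The potential well}

Note that $V\ge0$ on $\OO$, and that $u\in\OO$ whenever $u\in\X$ and $u\le\delta$.

\begin{Lemma}\label{L:well} We have $0<c<\infty$. Moreover:
\begin{description}
\item{i)} if $u_0\in\OO$ and $u_1\in\X\setminus\OO$ are bounded, then $V\ge c$ at some point of the segment joining them;
\item{ii)} $\VV^b_-$ is bounded in $H^1(\R^N)$;
\item{iii)} let $u\in\X\setminus\{0\}$ be a bounded solution of $-\Delta u=h(u)$ in $\R^N$, where $h$ is locally Lipschitz, $h(0)=0$ and $h\le g$ on $[0,\sup u]$; then, with $H(t)=\int_0^th$, we have $\int\frac12|\nabla u|^2-H(u)\ge c$.
\end{description}
\end{Lemma}
\Proof Let first $N=1$. Clearly $0<c<\infty$. If $u(0)\le\xi_0$, then
\begin{equation}\label{eq:1d}
V(u)\ge\int|u'|\sqrt{-2G(u)}\,dx=2\int_0^{u(0)}\sqrt{-2G(t)}\,dt .
\end{equation}
This gives $(i)$. It also shows that $u(0)\le a<\xi_0$ on $\VV^b_-$, with $a$ depending only on $b$. Since $-G(t)\ge\e t^2$ on $[0,a]$ for some $\e>0$, $(ii)$ follows. In $(iii)$ we have $\frac12u'^2+H(u)=0$. Hence $G(u(0))\ge H(u(0))=0$, so $u(0)\ge\xi_0$, and the energy of $u$ equals $2\int_0^{u(0)}\sqrt{-2H}\ge c$.

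Let now $N\ge2$. A function equal to $\xi$ on a large ball and vanishing outside its unit neighbourhood has $P<0$, so $c<\infty$. Suppose $u\ne0$ and $P(u)\le0$. By Remark \ref{R:cons} and the Sobolev and Gagliardo--Nirenberg inequalities, $\|\nabla u\|_2^2\le C\|\nabla u\|_2^{2N/(N-2)}$ if $N\ge3$, and $\|u\|_2^2\le C\|u\|_6^6\le C\|u\|_2^2\|\nabla u\|_2^4$ if $N=2$. Thus $c>0$.

$(i)$ On the segment $P$ is continuous. It is positive at the nonzero points close to $u_0$, and nonpositive at $u_1$. So it vanishes at some $u\ne0$, and there $V(u)=\frac1N\|\nabla u\|_2^2\ge c$.

$(ii)$ On $\VV^b_-$ we have $\|\nabla u\|_2^2\le Nb$ and $-\int G(u)\le b$. For $N\ge3$ the $L^2$ bound follows from Remark \ref{R:cons} and the Sobolev inequality. For $N=2$, suppose $u_j\in\VV^b_-$ and $\lambda_j=\|u_j\|_2\to\infty$. The functions $w_j=u_j(\lambda_j\cdot)$ satisfy
$$\|w_j\|_2=1,\qquad\|\nabla w_j\|_2^2\le2b,\qquad\int G(w_j)\ge-b\lambda_j^{-2}.$$
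By the compactness lemma of \cite{S}, a subsequence converges to some $w\in\X$, weakly in $H^1$ and strongly in $L^6$. By (\ref{eq:growth}), $w\neq0$. Fatou's lemma, applied to $Cw_j^6-G(w_j)\ge0$, gives $\int G(w)\ge0$. So $P(w)\le0$ and $\|\nabla w\|_2^2<2c$, which is impossible.

$(iii)$ By the Pohozaev identity, $\frac{N-2}2\|\nabla u\|_2^2=N\int H(u)\le N\int G(u)$. So $P(u)\le0$, and the energy of $u$ is $\frac1N\|\nabla u\|_2^2\ge c$.\QED

\subsection{The approximating potentials and their sublevels}

If $g(M)\le0$ for some $M\ge\xi$ (the {\sl bounded case}), we put $M_k=M$ for all $k\ge1$. Otherwise $g>0$ on $[\xi,\infty)$ and we put $M_k=\xi+k$. Under $(f2')$ we take $\xi$ so large that the second case occurs. In both cases $g(t)/t$ is bounded below on $J=\bigcup_k(0,M_k]$.

\begin{Lemma}\label{L:approx}
There are $\Lambda>0$ and smooth odd functions $g_k$, with primitives $G_k(t)=\int_0^tg_k$, such that
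\begin{description}
\item{i)} $g_k$ is linear near $0$ and near $+\infty$, and $g_k\le0$ on $[M_k,\infty)$;
\item{ii)} $-\Lambda t\le g_k(t)\le g(t)$ on $[0,M_k]$, and $g_k\to g$ uniformly on bounded subsets of $J$;
\item{iii)} $g_k$ and $G_k$ have no common positive zero.
\end{description}
\end{Lemma}
\Proof Choose smooth functions $a_k$ on $[0,\infty)$, constant near $0$ and near $\infty$ and bounded below uniformly in $k$, with the following properties:
$a_k\le g(t)/t$ on $(0,M_k]$; $a_k\le0$ on $[M_k,\infty)$; and $a_k\ge g(t)/t-1/k$ on $[1/k,M]$ in the bounded case, on $[1/k,M_k-1]$ otherwise. By Sard's theorem there is $\e_k\in(0,1/k)$ such that $\e_k/2$ is a regular value of $t\mapsto t^{-2}\int_0^ta_k(s)s\,ds$. Take $g_k(t)=(a_k(|t|)-\e_k)t$. Then $0$ is a regular value of $G_k(t)/t^2$, which is $(iii)$.\QED

Let $V_k$ and $P_k$ be defined as $V$ and $P$, with $G_k$ in place of $G$, and put $V_k=+\infty$ on $L^2\setminus H^1$. Let $\X_k$ be the convex set of radial nonincreasing $u\in L^2(\R^N)$ with $0\le u\le M_k$. On $\X_k\cap H^1$ we have $V\le V_k$ and $P\le P_k$. Therefore $\{u\in\X_k\,|\,V_k(u)\le b\}$ is the disjoint union of the sets
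$$
\VV_{k,\pm}=\{u\in\X_k\cap\VV^b_\pm\,|\,V_k(u)\le b\}.
$$
The derivative $g_k'$ is bounded, and it is negative on some interval $[0,\delta_k]$, $0<\delta_k\le\delta$. Hence, for $u,w\in\X_k$ and $s\in[0,1]$,
\begin{equation}\label{eq:convex}
V_k((1-s)u+sw)\le(1-s)V_k(u)+sV_k(w)+C_k\int_{\{\max(u,w)>\delta_k\}}|u-w|^2\,dx .
\end{equation}

\begin{Lemma}\label{L:closed}
Let $(u_j)\subset\X_k$ be bounded in $L^2$ and converge to $u$ in $L^2_{loc}$. Then $V_k(u)\le\liminf V_k(u_j)$. If all the $u_j$ belong to $\VV_{k,-}$ (resp. $\VV_{k,+}$), so does $u$.
\end{Lemma}
\Proof Outside a fixed ball we have $u_j,u\le\delta_k$. On that ball $G_k(u_j)\to G_k(u)$ in $L^1$. Outside it $-G_k(u_j)\ge0$ and Fatou's lemma applies. Since the Dirichlet integral is lower semicontinuous, the first claim follows. In the second case $V_k(u)\le b$, and by (\ref{eq:convex}) we have $V\le V_k\le b+o(1)<c$ on the segment from $u$ to $u_j$. By Lemma \ref{L:well}-$(i)$, either both end points lie in $\OO$ or neither does.\QED

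\subsection{A path across the barrier}

For $N\ge2$ let $\mathsf S$ be the best Sobolev constant of $\R^{N+1}$. Under $(f2')$ we set
$$m^*=\tfrac1{2(N+1)}\,\mathsf S^{\frac{N+1}2}K^{-\frac{N-1}2}.$$

\begin{Lemma}\label{L:path}
There is a Lipschitz function $w$ on $S_{[0,1]}$ with compact support such that $w(y)\in\X$ for all $y$, $w\le M_k$ for $k$ large, and
$$w(0)\in\OO,\qquad w(1)\notin\OO,\qquad V(w(0))<b,\qquad V(w(1))<b .$$
Under $(f2')$ it can be chosen so that
$$
m:=\int_0^1\tfrac12\|\partial_yw\|_2^2+(V(w(y))-b)_+\,dy<m^*.
$$
\end{Lemma}
\Proof Under $(f2)$ take $w=y\,u(x)$, where $u\in\X$ is Lipschitz with compact support, $u\le\xi$ and $V(u)<0$. We define $m$ by the same integral.

Assume $(f2')$. Let $U$ be a positive radial solution of $-\Delta U=KU^{p_*}$ in $\R^{N+1}$, that is, a suitably normalized extremal of the Sobolev inequality \cite{T}. It behaves like $|(x,y)|^{1-N}$ at infinity, and
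$$\int_{\R^{N+1}}|\partial_yU|^2=\tfrac1{N+1}\int_{\R^{N+1}}|\nabla U|^2=2m^*.$$
The same equation and identity hold for $U_\e=\e^{-\frac{N-1}2}U(\cdot/\e)$. The energy of $U_\e$ is constant in $y$ and tends to $0$ as $|y|\to\infty$. Thus
$$
\int_{\R^N}\tfrac12|\nabla_xU_\e|^2-\tfrac KqU_\e^q\,dx=\tfrac12\|\partial_yU_\e(y)\|_2^2\qquad\hbox{for all }y .
$$
Let $\chi\in\X\cap C_0^\infty(B_2)$ be equal to $1$ on $B_1$. By $(f2')$, for every $\eta>0$,
$$G(t)\ge\tfrac Kqt^q-\eta t^{\frac{2N}{N-1}}-C_\eta t^2 .$$
The integral $\int U_\e(x,0)^{2N/(N-1)}dx$ is finite and independent of $\e$, while $U_\e(x,0)\to0$ for $x\ne0$. Hence $\int_{B_2}U_\e(x,0)^2dx\to0$. Also $U_\e(x,y)\le U_\e(x,0)$, and on $\{|x|\ge1\}$ we have $U_\e+|\nabla U_\e|\le C\e^{\frac{N-1}2}|x|^{1-N}$. Choosing first $\eta$ and then $\e$ small, we obtain
$$
V(\chi U_\e(y))\le\tfrac12\|\partial_yU_\e(y)\|_2^2+\tfrac b2\qquad\hbox{for all }y .
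$$
Put $w(y)=\chi U_\e(y-1)$. As $\e\to0$, $w(0)\to0$ in $C^1$, so $w(0)\in\OO$ and $V(w(0))<b$. Next, $V(w(1))\le b/2$ while $\|\nabla w(1)\|_2\to\infty$, so $P(w(1))<0$. Finally
$m\le\int_{-1}^0\|\partial_yU_\e\|_2^2\,dy<\int_{-\infty}^0\|\partial_yU_\e\|_2^2\,dy=m^*$.\QED

\section{Solutions on $\R^{N+1}$}

\subsection{Identities and a compactness lemma}

\begin{Lemma}\label{L:id}
Let $v\ge0$ be a bounded solution of (E) on $\R^{N+1}$ with $v\le\delta$ for $|x|\ge R$. Then $v$, $\nabla v$ and $D^2v$ are $O(e^{-\sqrt\mu|x|})$, $E_v$ is constant, and
\begin{align}
P(v(y))&=-\int_{\R^N}\partial_y^2v\;x\cdot\nabla_xv\,dx,\label{eq:P}\\
\frac d{dy}\int_{\R^N}\partial_yv\;x\cdot\nabla_xv\,dx&=\|\nabla_xv\|_2^2-N\|\partial_yv\|_2^2+NE_v.\label{eq:virial}
\end{align}
The same holds, with $V_k$ and $P_k$, for solutions $v\le M_k$ of $-\Delta v=g_k(v)$. The decay estimates for $v$ and $\nabla v$ depend on $R$ and $\sup v$, but not on $k$.
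\end{Lemma}
\Proof For $|x|>R$ we have $-\Delta v+\mu v\le0$, while $\delta e^{-\sqrt\mu(|x|-R)}$ is a supersolution. The decay follows from the maximum principle for bounded functions and from interior estimates. Multiply $\partial_y^2v=-\Delta_xv-g(v)$ by $\partial_yv$ and by $x\cdot\nabla_xv$, and integrate in $x$. This gives the conservation of $E_v$ and (\ref{eq:P}). The left side of (\ref{eq:virial}) is then $-P(v)-\frac N2\|\partial_yv\|_2^2$, and $V(v)=\frac12\|\partial_yv\|_2^2-E_v$. Only $(f1)$ has been used.\QED

The next lemma says that a solution cannot linger at the level $b$. We shall use it once for fixed $k$ and once as $k\to\infty$.

\begin{Lemma}\label{L:slow}
Let $(k_j)$ be constant or tend to $\infty$. Let $w_j\in C^2\cap H^1(S_{[-2,2]})$ solve $-\Delta w_j=g_{k_j}(w_j)$, with $w_j(y)\in\X_{k_j}$ for all $y$. Put $U_j=\max_{|y|\le2}w_j(y)$ and, if $k_j\to\infty$, assume that $\|\nabla U_j\|_2$ is bounded. Then
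$$
\liminf_{j\to\infty}\int_{-2}^2\|\partial_yw_j\|_2^2+|V_{k_j}(w_j(y))-b|\,dy>0 .
$$
\end{Lemma}
\Proof Suppose that the integral tends to $0$ along a subsequence. Let $h=\lim g_{k_j}$ and $H(t)=\int_0^th$. Since $0\le U_j-w_j(y)\le\int_{-2}^2|\partial_yw_j|\,dy$, we have $\|U_j-w_j(y)\|_2\to0$ for every $y$.\smallskip

{\sl Step 1: the radii $\rho_j=\inf\{r\ge0\,|\,U_j(r)\le\delta\}$ are bounded.}
Suppose $\rho_j\to\infty$. The functions $s\mapsto U_j(\rho_j+s)$ are locally uniformly bounded: by $M_{k_j}$ if $k_j$ is constant, and by $\delta+C|s|^{1/2}$ otherwise. By elliptic estimates, a subsequence of $w_j(\rho_j+s,y)$ converges in $C^1_{loc}(\R\times(-2,2))$. The limit is a nonincreasing function $z(s)$ with $z''+h(z)=0$. Also $U_j(\rho_j+\cdot)\to z$ in $L^2_{loc}$, so $z(0)=\delta$. As $h<0$ on $(0,\delta]$, we get $z(+\infty)=0$ and $\frac12z'^2+H(z)=0$. If $z$ is bounded, $z(-\infty)$ is therefore a common positive zero of $h$ and $H$.

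If $k_j$ is constant, this contradicts Lemma \ref{L:approx}-$(iii)$. If $k_j\to\infty$ and $N=1$, then $G(z)\le0$ forces $z\le\xi_0$, and we contradict $(f3)$. If $k_j\to\infty$ and $N\ge2$, then $\int_{-a}^aU_j'(\rho_j+s)^2ds\le C\rho_j^{1-N}\to0$ for each $a>0$. So $z\equiv\delta$, which is again impossible.\smallskip

{\sl Step 2: local convergence.}
By Step 1, $U_j\le\delta$ outside a fixed ball $B_R$. We claim that $w_j$ is uniformly bounded on $S_{(-3/2,3/2)}$. This is clear if $k_j$ is constant. Otherwise $U_j$ is bounded in $H^1_{loc}(\R^N)$, which suffices if $N=1$. If $N\ge2$, (\ref{eq:growth}) gives $-\Delta w_j\le CU_j^{p_*-1}w_j$. Since $(p_*-1)\frac{N+1}2=q$ is subcritical in $\R^N$, the coefficient $U_j^{p_*-1}$ is bounded in $L^s_{loc}$ for some $s>\frac{N+1}2$. The claim then follows from the local boundedness of subsolutions \cite[Theorem 4.1]{HL}. Thus a subsequence of $w_j$ converges in $C^1_{loc}(S_{(-3/2,3/2)})$ to a bounded solution $u(x)$ of $-\Delta u=h(u)$.\smallskip

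{\sl Step 3: the tails.}
Take $\eta\in C_0^\infty(-1,1)$ with $\int\eta^2=1$. For $\rho\ge R$, let $\chi(x)$ vanish on $B_\rho$ and equal $1$ outside $B_{2\rho}$, with $|\nabla\chi|\le2/\rho$. Testing the equation with $\chi^2\eta^2w_j$ we find
$$
\iint\chi^2\eta^2(|\nabla w_j|^2+w_j^2)\le\frac C{\rho^2}\iint_{\{\rho<|x|<2\rho\}}\eta^2w_j^2+C\int_{-2}^2\|\partial_yw_j\|_2^2\,dy .
$$
The choice $\rho=R$ shows that $\eta w_j$ is bounded in $L^2$. The left side is then at most $C\rho^{-2}+o(1)$ for every $\rho\ge R$. Hence $u\in\X$ and
$$
\int_{\R^N}\tfrac12|\nabla u|^2-H(u)=\lim\int\eta^2V_{k_j}(w_j(y))\,dy=b .
$$
Since $0<b<c$, this contradicts Lemma \ref{L:well}-$(iii)$.\QED

\subsection{The variational setting}

For $L\ge1$ we minimize
$$
\varphi_k(v)=\int_0^L\tfrac12\|\partial_yv\|_2^2+(V_k(v(y))-b)_+\,dy
$$
on the class
$$
\Gamma_{k,L}=\{v\in H^1(S_{(0,L)})\,|\,v(y)\in\X_k\hbox{ for all }y,\ v(0)\in\VV_{k,-},\ v(L)\in\VV_{k,+}\}.
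$$
Let $w$ be the path of Lemma \ref{L:path}, extended by $w(1)$ for $y\ge1$. For $k$ large it belongs to $\Gamma_{k,L}$. The number $m_k=\varphi_k(w)$ does not depend on $L$, and $m_k\to m$.

\begin{Proposition}\label{P:approx}
For $k$ large there are $T_k>0$ and a solution $v_k$ of $-\Delta v=g_k(v)$ on $\R^{N+1}$ which is even about $y=0$ and $y=T_k$ and has the following properties. We have $v_k(y)\in\X_k$ for all $y$, $v_k(0)\in\VV_{k,-}$, $v_k(T_k)\in\VV_{k,+}$, and $\partial_yv_k>0$ on $S_{(0,T_k)}$. Moreover
\begin{equation}\label{eq:vk}
V_k(v_k(y))=b+\tfrac12\|\partial_yv_k(y)\|_2^2,\qquad\int_0^{T_k}\|\partial_yv_k\|_2^2\,dy\le m_k .
\end{equation}
\end{Proposition}
\Proof {\sl Step 1: existence of a minimizer.}
By Lemma \ref{L:well}-$(ii)$ and (\ref{eq:cont}), the slices of a minimizing sequence are bounded in $L^2(\R^N)$. Since $\frac12\|\nabla u\|_2^2\le V_k(u)+C_k\|u\|_2^2$, the sequence is bounded in $H^1(S_{(0,L)})$. A subsequence converges weakly to some $v$, and each slice converges in $L^2_{loc}$. By Lemma \ref{L:closed} and Fatou's lemma, $v\in\Gamma_{k,L}$ is a minimizer.

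By Lemma \ref{L:closed} again, we can define
$$\sigma=\max\{y\,|\,v(y)\in\VV_{k,-}\},\qquad\tau=\min\{y\ge\sigma\,|\,v(y)\in\VV_{k,+}\}.$$
Then $\sigma<\tau$, and the lower semicontinuous function $V_k(v(y))$ is larger than $b$ on $(\sigma,\tau)$. By minimality, $v$ does not depend on $y$ on $[0,\sigma]$ and on $[\tau,L]$.\smallskip

{\sl Step 2: the equation.}
Let $\pi u=\min\{|u|^*,M_k\}$, where $^*$ denotes the symmetric decreasing rearrangement. The map $\pi$ is an $L^2$ contraction onto $\X_k$ and does not increase $V_k$ (see \cite{LL}, and recall that $g_k\le0$ beyond $M_k$). Applying it to each slice, we see that $\varphi_k(v+t\psi)\ge\varphi_k(v)$ for all $\psi\in C_0^\infty(S_{(\sigma,\tau)})$ and $t\in\R$. For $|t|\le1$, an integration by parts gives $|V_k(v(y)+t\psi(y))-V_k(v(y))|\le C|t|$ for a.e. $y$. So for small $t$ the positive part in $\varphi_k$ plays no role on the support of $\psi$. The first and second variations give
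\begin{equation}\label{eq:stable}
-\Delta v=g_k(v)\hbox{ in }S_{(\sigma,\tau)},\qquad\iint|\nabla\psi|^2-g_k'(v)\psi^2\ge0\quad\forall\psi\in H^1_0(S_{(\sigma,\tau)}).
\end{equation}
Thus $v$ is smooth in $S_{(\sigma,\tau)}$, and $v\in H^2(S_I)$ for every compact interval $I\subset(\sigma,\tau)$. Consequently $V_k(v(y))$ is continuous and $\frac12\|\partial_yv\|_2^2-V_k(v)$ is constant on $(\sigma,\tau)$.\smallskip

{\sl Step 3: the energy.}
The length $\tau-\sigma$ is bounded independently of $L$. Otherwise, since $\varphi_k(v)\le m_k$, we could find minimizers and closed subintervals of $(\sigma,\tau)$ of length $4$ whose contribution to $\varphi_k$ tends to $0$, against Lemma \ref{L:slow}. We fix $L$ so large that $\tau-\sigma<L$, and we translate so that $\sigma=0$ and $\tau=T<L$. For $s$ near $1$, the path $v(y/s)$, extended by $v(T)$, is admissible. Its action is
$$s^{-1}\int_0^T\tfrac12\|\partial_yv\|_2^2\,dy+s\int_0^TV_k(v)-b\,dy ,$$
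so the two integrals are equal. The constant in Step 2 is therefore $-b$, and (\ref{eq:vk}) holds on $(0,T)$.\smallskip

{\sl Step 4: the turning points.}
Let $\Theta(\e)=\int_0^\e V_k(v)-b\,dy$. Replace $v$ on $(0,\e)$ by the affine path from $v(0)$ to $v(\e)$. This does not increase the kinetic term. By minimality, (\ref{eq:convex}), (\ref{eq:cont}) and $V_k(v(0))\le b$, we get
$$\Theta(\e)\le\tfrac\e2\Theta'(\e)+C\e^2 .$$
Hence $(\Theta/\e^2)'\ge-2C/\e$, and $\Theta(\e)=O(\e^2|\log\e|)$. By Step 3,
$$\int_0^\e\|\partial_yv\|_2^2\,dy=2\Theta(\e)=o(\e).$$
The same argument applies at $y=T$. Now test the equation with $\psi\min\{1,y/\e,(T-y)/\e\}$, where $\psi\in C_0^\infty(\R^{N+1})$, and let $\e\to0$. We find that $v$ satisfies the Neumann condition weakly at $y=0$ and $y=T$. By even reflections $v$ extends to a bounded, hence smooth, $2T$-periodic solution on $\R^{N+1}$. Its slices are bounded in $L^2$, so Lemma \ref{L:id} applies, and (\ref{eq:vk}) holds for all $y$.\smallskip

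{\sl Step 5: monotonicity.}
We argue as in \cite{AM}. The function $\partial_yv\in H^1_0(S_{(0,T)})$ is not zero, and the quadratic form in (\ref{eq:stable}) vanishes on it. So $|\partial_yv|$ minimizes the form and solves the linearized equation. By the strong maximum principle, $\partial_yv$ has a strict sign in $S_{(0,T)}$.

Suppose it is negative. For $N=1$ this contradicts $v(0,0)<\xi_0\le v(0,T)$. For $N\ge2$ it gives $v(\cdot,0)\ne0$ and $\partial_y^2v(\cdot,0)\le0$. By (\ref{eq:P}), $P(v(\cdot,0))\le P_k(v(\cdot,0))\le0$, which contradicts $v(\cdot,0)\in\OO$.\QED

\subsection{Estimates independent of $k$}

Integrating (\ref{eq:virial}) over $(0,T_k)$ and using (\ref{eq:vk}), we obtain
\begin{equation}\label{eq:poho}
\int_0^{T_k}\|\nabla_xv_k\|_2^2\,dy=NbT_k+N\int_0^{T_k}\|\partial_yv_k\|_2^2\,dy\le N(bT_k+m_k).
\end{equation}

\begin{Lemma}\label{L:period}
The half periods $T_k$ and the norms $\|v_k\|_{H^1(S_{(0,T_k)})}$ are bounded. There is $R$ such that $v_k\le\delta$ for $|x|\ge R$ and all large $k$.
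\end{Lemma}
\Proof Suppose $T_k\to\infty$ along a subsequence. Consider $\lfloor T_k/5\rfloor$ disjoint intervals of length $5$ in $(0,T_k)$. By (\ref{eq:vk}) and (\ref{eq:poho}), one of them, $I_k$, satisfies
$$\int_{I_k}\|\nabla_xv_k\|_2^2\,dy\le C,\qquad\int_{I_k}\|\partial_yv_k\|_2^2\,dy\le C/T_k .$$
In the last fifth of $I_k$ choose $y_k$ with $\|\nabla_xv_k(y_k)\|_2^2\le C$. Put $w_k(y)=v_k(y_k-2+y)$ for $|y|\le2$. Since $v_k$ increases in $y$, we have $\max_yw_k(y)=v_k(y_k)$. By (\ref{eq:vk}), the sequence $w_k$ contradicts Lemma \ref{L:slow}.

So $T_k$ is bounded. By Lemma \ref{L:well}-$(ii)$ and (\ref{eq:cont}), $\|v_k(y)\|_2$ is bounded uniformly in $k$ and $y$. Together with (\ref{eq:poho}), this proves the other claims.\QED

\begin{Lemma}\label{L:sup}
The sequence $(v_k)$ is bounded in $L^\infty(\R^{N+1})$.
\end{Lemma}
\Proof There is nothing to prove in the bounded case, so we assume $M_k\to\infty$.\smallskip

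{\sl The case $N=1$.} Let $\Omega_k=\{v_k>\xi_0\}\cap S_{(0,2T_k)}$. These sets are uniformly bounded. Since $v_k(\cdot,0)<\xi_0$, the function $z_k=v_k-\xi_0$ belongs to $H^1_0(\Omega_k)$, and its Dirichlet integral is bounded. By the Trudinger--Moser inequality \cite{Mo}, $\int_{\Omega_k}e^{\alpha z_k^2}\le C|\Omega_k|$ for some $\alpha>0$ and $C$ independent of $k$. By $(f2)$, $g(v_k)_+$ is then bounded in $L^2(\Omega_k)$. As $-\Delta z_k\le g(v_k)_+$, the bound follows from \cite[Theorem 8.16]{GT}, whose constant depends on the domain only through an upper bound for its measure.\smallskip

{\sl The case $N\ge2$.} The functions $u_k=v_k(\cdot,0)\in\VV^b_-$ are bounded in $H^1(\R^N)$, and so in $L^q(\R^N)$. The Sobolev inequality of $\R^{N+1}$, applied to $v_k-u_k\in H^1_0(S_{(0,2T_k)})$, gives
\begin{equation}\label{eq:cell}
\iint_{S_{(0,2T_k)}}|\nabla v_k|^2+v_k^q\le C .
\end{equation}
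Suppose that $a_k=\max v_k=v_k(0,T_k)\to\infty$ along a subsequence. Put
$$\e_k=a_k^{-2/(N-1)},\qquad W_k(x,y)=a_k^{-1}v_k(\e_kx,T_k+\e_ky).$$
Then $0\le W_k\le W_k(0)=1$, and by Lemma \ref{L:approx}-$(ii)$
$$-o(1)\le-\Delta W_k=a_k^{-p_*}g_k(a_kW_k)\le KW_k^{p_*}+o(1)$$
uniformly. A subsequence converges in $C^1_{loc}(\R^{N+1})$ to a function $W\ge0$ with $W(0)=1$ and $0\le-\Delta W\le KW^{p_*}$. Being superharmonic, $W$ is positive. On the other hand,
$$\int_{\R^N}W_k(x,-T_k/\e_k)^q\,dx=\e_k\|u_k\|_q^q\to0 .$$
It follows that $T_k/\e_k\to\infty$, so the rescaled period cells exhaust $\R^{N+1}$. By (\ref{eq:cell}), (\ref{eq:vk}) and scale invariance, $W\in L^q$, $\nabla W\in L^2$ and
\begin{equation}\label{eq:2m}
\int_{\R^{N+1}}|\partial_yW|^2\le2m .
\end{equation}
Testing with $W$ we get $\int|\nabla W|^2\le K\int W^q$. Under $(f2)$, where $K=0$, this is already a contradiction. Under $(f2')$, the Sobolev inequality gives $\int|\nabla W|^2\ge2(N+1)m^*$.

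It remains to see how this integral is shared among the directions. Let $X$ be a smooth, compactly supported, divergence free vector field on $\R^{N+1}$. Multiplying the equation of $W_k$ by $X\cdot\nabla W_k$, the nonlinear term drops out. In the limit,
$$\int\sum_{i,j}\partial_iX_j\,\partial_iW\,\partial_jW=0 .$$
Choose $X=(x\,\partial_y\vartheta,\,-{\rm div}_x(x\vartheta))$ with $\vartheta=y\,\chi(x/\rho,y/\rho)$, where $\chi$ is a cutoff equal to $1$ on the unit ball. Then $X=(x,-Ny)$ on the ball of radius $\rho$, and $DX$ is bounded uniformly in $\rho$. Letting $\rho\to\infty$ we get $\int|\nabla_xW|^2=N\int|\partial_yW|^2$. Hence $\int|\partial_yW|^2\ge2m^*$, which contradicts (\ref{eq:2m}) and Lemma \ref{L:path}.\QED

\subsection{The periodic solutions}

{\bf Proof of Theorem \ref{T:main}.}
By Lemmas \ref{L:id}, \ref{L:period} and \ref{L:sup}, the $v_k$ are bounded in $C^{1,\alpha}(\R^{N+1})$, and $v_k$, $\nabla v_k$ decay exponentially in $x$, uniformly in $k$ and $y$. Along a subsequence, $T_k\to T\ge0$ and $v_k\to v$ in $C^1_{loc}$. The limit solves (E), is of class $C^2$ by $(f1)$, satisfies ii), and is even about $y=0$ and $y=T$. By the uniform decay, (\ref{eq:vk}) passes to the limit. So $E_v=-b$ and $V(v(\cdot,0))=V(v(\cdot,T))=b$. In particular these two slices are not zero.

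If $N\ge2$, we have $P(v(\cdot,0))\ge0\ge P(v(\cdot,T))$. If $N=1$, we have $v(0,0)\le\xi_0\le v(0,T)$. Equality in any of these inequalities would give $b\ge c$, by the definition of $c$ or by (\ref{eq:1d}). Hence $v(\cdot,0)\in\VV^b_-$ and $v(\cdot,T)\in\VV^b_+$. In particular $T>0$ and $\partial_yv\not\equiv0$.

Since $g$ is locally Lipschitz, $v$ and its first derivatives solve linear equations $-\Delta\psi=a\psi$ with $a$ bounded. We know that $v\ge0$, that $\partial_{x_1}v\le0$ on $\{x_1>0\}$, and that $\partial_yv\ge0$ on $S_{(0,T)}$. None of these functions vanishes identically, so by the strong maximum principle the inequalities are strict. Finally, $V(v(y))=b+\frac12\|\partial_yv(y)\|_2^2>b$ on $(0,T)$.\QED

\section{Optimality}

\subsection{Critical and supercritical powers}

{\bf Proof of Theorem \ref{T:power}.}
Let $v$ be a layered solution and $b=-E_v$, now an arbitrary real number. Put
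$$A(y)=\|\nabla_xv\|_2^2,\qquad B(y)=\|\partial_yv\|_2^2,\qquad D(y)=\|v\|_2^2 .$$
The definition of $E_v$ gives $\|v\|_{p+1}^{p+1}=\frac{p+1}2(A+D-B-2b)$. Therefore
$$
\frac d{dy}\int v\,\partial_yv\,dx=A+B+D-\|v\|_{p+1}^{p+1}=-\tfrac{p-1}2(A+D)+\tfrac{p+3}2B+(p+1)b .
$$
For $\beta>0$ let $Z(y)=\int\partial_yv\,(x\cdot\nabla_xv+\beta v)\,dx$. By (\ref{eq:virial}),
\begin{equation}\label{eq:Z}
Z'=-\big(\beta\tfrac{p-1}2-1\big)A-\big(N-\beta\tfrac{p+3}2\big)B-\beta\tfrac{p-1}2D+\big(\beta(p+1)-N\big)b .
\end{equation}
Note that $\frac2{p-1}\le\frac{2N}{p+3}$ exactly when $p\ge p_*$. By Lemma \ref{L:id}, $Z$ is bounded and $|Z|\le C\sqrt B$.\smallskip

$a)$ With $\beta=\frac2{p-1}$, (\ref{eq:Z}) becomes $Z'=b-D$. Suppose $b\le0$. Then $Z$ is strictly decreasing and $\int_\R D<\infty$. By the Caccioppoli inequality also $\int_\R B<\infty$. So $Z$ tends to $0$ at both ends of $\R$, a contradiction.\smallskip

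$b)$ In this part all the constants depend only on $N$ and $p$. Taking $\beta$ slightly smaller than $\frac{2N}{p+3}$, we obtain $\e,\gamma>0$ such that
\begin{equation}\label{eq:Zineq}
\e(A+B+D)\le\gamma b-Z' .
\end{equation}

{\sl Step 1: a weighted estimate.} We use the stability of $v$ away from the axis, with a test function of the kind employed in \cite{Fa}. For $r=|x|>0$, the positive function $-\partial_rv$ solves $-\Delta\psi+(1+\frac{N-1}{r^2})\psi=pv^{p-1}\psi$. Hence
$$
p\iint v^{p-1}\zeta^2\le\iint|\nabla\zeta|^2+\big(1+\tfrac{N-1}{r^2}\big)\zeta^2\qquad\forall\zeta\in C_0^\infty(\{x\ne0\}).
$$
Let $\eta(y)=\exp(-\lambda\sqrt{1+y^2})$ with $\lambda>0$, and $\chi=r\eta$. By approximation we may take $\zeta=v\chi$. Put $I=\iint|\nabla(v\chi)|^2+v^2\chi^2$. Testing (E) with $v\chi^2$ gives $I=\iint v^{p+1}\chi^2+v^2|\nabla\chi|^2$. Since $|\nabla\chi|^2\le\eta^2+\lambda^2\chi^2$, we deduce
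$$(p-1)I\le(N-1+p)\int\eta^2D\,dy+p\lambda^2I .$$
For small $\lambda$ this yields $\iint\eta^2r^2|\nabla_xv|^2\le C\int\eta^2D$, and so
$$\int\eta^2|Z|\,dy\le C\int\eta^2(B+D)\,dy ,$$
with $C$ independent of $\lambda$. Multiply (\ref{eq:Zineq}) by $\eta^2$ and integrate by parts. The term containing $Z$ is at most $2\lambda\int\eta^2|Z|$, and it is absorbed if $\lambda$ is fixed small enough. Thus $\int\eta^2(A+B+D)\le Cb$. In particular $b>0$. By translation invariance in $y$,
\begin{equation}\label{eq:local}
\|v\|_{H^1(\mathcal B)}^2\le Cb\qquad\hbox{for every unit ball }\mathcal B\subset\R^{N+1}.
\end{equation}

{\sl Step 2: a lower bound.} We use a monotonicity formula of Pacard's type \cite{P}. By the maximum principle, $a=\sup v\ge1$. Choose $z_0$ with $v(z_0)\ge a/2$. Put $\theta=\frac2{p-1}$ and $v_\rho(z)=\rho^\theta v(z_0+\rho z)$, so that $-\Delta v_\rho+\rho^2v_\rho=v_\rho^p$. With $\mathcal B$ the unit ball centred at $0$, let
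$$
\Phi(\rho)=\int_{\mathcal B}\tfrac12|\nabla v_\rho|^2+\tfrac{\rho^2}2v_\rho^2-\tfrac1{p+1}v_\rho^{p+1}+\tfrac\theta2\int_{\partial\mathcal B}v_\rho^2 .
$$
Since $\rho\,\partial_\rho v_\rho=\theta v_\rho+z\cdot\nabla v_\rho$, we have
$$\Phi'(\rho)=\frac1\rho\int_{\partial\mathcal B}(\partial_\nu v_\rho+\theta v_\rho)^2+\rho\int_{\mathcal B}v_\rho^2\ge0 .$$
Let $\rho_0=a^{-1/\theta}\le1$. Then $0<v_{\rho_0}\le1$ and $v_{\rho_0}(0)\ge\frac12$, and interior estimates give $|\nabla v_{\rho_0}|\le C_0$. Since $v_{s\rho_0}(z)=s^\theta v_{\rho_0}(sz)$, for small $s>0$ we get
$$
\Phi(s\rho_0)\ge s^{2\theta}\Big(\tfrac\theta2|\partial\mathcal B|\big(\tfrac12-C_0s\big)^2-\tfrac{|\mathcal B|}{p+1}s^2\Big).
$$
Fixing $s=s(N,p)$ small, we find $\Phi(1)\ge\kappa(N,p)>0$. By (\ref{eq:local}) and the trace inequality, $\Phi(1)\le Cb$. Hence $b\ge\kappa/C$.\QED

\subsection{The range of the energy}

{\bf Proof of Theorem \ref{T:range}.}
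Let $v$ be a brake orbit and $b=-E_v$. By Hopf's lemma applied to $\partial_yv$, we have $\partial_y^2v(\cdot,0)>0>\partial_y^2v(\cdot,T)$. By (\ref{eq:P}), $P(v(\cdot,0))\ge0$. Hence $Nb=NV(v(\cdot,0))\ge\|\nabla_xv(\cdot,0)\|_2^2>0$.

Let $N=1$. We work in the half strip $\{x\ge0,\ 0\le y\le T\}$ and denote derivatives by subscripts. Put $e=\frac12|\nabla v|^2+G(v)$. On the lines $y=0$ and $y=T$ we have $e_x=-v_xv_{yy}$, and $e\to0$ as $x\to\infty$. Therefore
\begin{equation}\label{eq:signs}
e(\cdot,0)<0<e(\cdot,T).
\end{equation}
We use the potential associated with the Hamiltonian identity of \cite{G}; a potential of the same kind is a main tool in \cite{WY}. Let
$$
\Pi(x,y)=\int_x^\infty\big(\tfrac12v_x^2-\tfrac12v_y^2-G(v)\big)(x',y)\,dx' .
$$
By the equation,
$$\Pi_x=e-v_x^2,\qquad\Pi_y=-v_xv_y,\qquad\Pi(0,y)=b/2 .$$
For $t>0$ define
$$X(t,y)=\inf\{x\ge0\,|\,v(x,y)\le t\},\qquad\Psi(t,y)=\Pi(X(t,y),y),\qquad s(t)=\min_{0\le y\le T}\Psi(t,y).$$
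These functions are continuous, and $s(0^+)=0$. Where $X=0$ we have $\Psi=b/2$. Where $X>0$ we have $v(X,y)=t$, and $\Psi$ is of class $C^1$ with
$$
\Psi_y=e\,\frac{v_y}{|v_x|},\qquad\Psi_t=|v_x|-\frac e{|v_x|} .
$$
Suppose that $s(t)<b/2$, and let $\bar y$ be a minimum point of $\Psi(t,\cdot)$. Then $X(t,\bar y)>0$. By (\ref{eq:signs}) and the formula for $\Psi_y$, $\bar y$ is neither $0$ nor $T$. Thus $v_y>0$ and $e=0$ at the point $(X(t,\bar y),\bar y)$. It follows that $G(t)<0$, and that the upper right Dini derivative of $s$ satisfies
$$
D^+s(t)\le\Psi_t(t,\bar y)=|v_x|<|\nabla v|=\sqrt{-2G(t)} .
$$
Since $G(\xi_0)=0$, we cannot have $s(\xi_0)<b/2$. So there is a first $t_1\in(0,\xi_0]$ with $s(t_1)=b/2$. The continuous function $\int_0^t\sqrt{-2G}-s(t)$ is strictly increasing on $(0,t_1)$ and tends to $0$ as $t\to0$. Hence
$$\tfrac b2=s(t_1)<\int_0^{t_1}\sqrt{-2G(t)}\,dt\le\tfrac c2 .$$
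The last statement of the theorem now follows from Theorem \ref{T:main}.\QED

\begin{Remark}\label{R:example}{\rm
For $N\ge2$ the inequality $E_v>-c$ does not follow from $(f1)$--$(f3)$. Take $\tilde g$ as in these hypotheses, with $\tilde g=0$ on $[M,\infty)$ for some $M\ge\xi$, and let $\tilde c$ be its ground state level. This is the bounded case, so the proof of Theorem \ref{T:main} gives a brake orbit $v_b\le M$ for every $b\in(0,\tilde c)$.

These functions are also brake orbits, with the same energies, for $g(t)=\tilde g(t)+\lambda(t-M)_+$. Since points have zero capacity in $\R^N$, there is a Lipschitz $u\in\X$ with compact support, $u(0)>M$ and $\|\nabla u\|_2^2<N\tilde c$. For $\lambda$ large $P(u)\le0$, and so $c<\tilde c$. Thus $g$ admits brake orbits of energy $-b$ for all $b\in[c,\tilde c)$.}
\end{Remark}

\end{document}
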